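\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{quot}{Result}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Lk}{\operatorname{Lk}}
\newcommand{\Susp}{\operatorname{Susp}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\title{On the Wedge Decomposition of Non-Commuting Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, elementary proof of the formula of Pakianathan and
Yal\c c\i n which expresses the non-commuting complex $BNC(G)$ of a
finite nonabelian group, up to homotopy, as a wedge of its core and of
suspended links in the core.

Each wedge summand is exhibited as a subcomplex of $BNC(G)$. These
subcomplexes can be listed so that each one after the first meets the
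union of its predecessors in a contractible complex, and the formula
follows.

The same argument proves the theorem of Bj\"orner, Wachs and Welker on
inflated simplicial complexes, from which the formula was first deduced.
\end{abstract}

\section{Introduction}

A subset of a finite group $G$ is called non-commuting if no two distinct
elements of it commute. Such sets carry a good deal of information about
$G$. For instance, L. Pyber \cite{P} bounded the index of the center
$Z(G)$ by an exponential function of their largest size. The
non-commuting sets of noncentral elements are the faces of a simplicial
complex $BNC(G)$, introduced by J. Pakianathan and E. Yal\c c\i n
\cite{PY}. Identifying elements which have the same centralizer gives a
complex called the core of $BNC(G)$. The main theorem of \cite{PY} is:

\begin{quot}[\ref{cor: group}]
\label{res: group}
Let $G$ be a finite nonabelian group and let $K$ be the core of $BNC(G)$.
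Then
$$
BNC(G) \simeq K \vee \bigvee_{\emptyset \neq F \in K}
[\Susp^{|F|}(\Lk F)]^{\gamma(F)},
\qquad \gamma(F)=\prod_{[x] \in F}(m_x-1).
$$
Here $m_x$ is the number of elements with the same centralizer as $x$,
links are taken in $K$, and $[Y]^{\gamma}$ is a wedge of $\gamma$ copies
of $Y$.
\end{quot}

The complex $BNC(G)$ is a blowup, or inflation, of its core: each vertex
of the core has been replaced by a number of copies. The proof in
\cite{PY} makes this observation and then quotes the corresponding
formula for arbitrary blowups, due to A. Bj\"orner, M. Wachs and
V. Welker (theorem 6.2 in \cite{BWW}). That formula is derived from their
poset fiber theorem, whose proof uses homotopy colimits of diagrams of
spaces. The recent generalization by A. Ayzenberg and N. Khoroshavkina
\cite{AK} also goes through the fiber theorem.

A more elementary approach was given by A. Ayzenberg and A. Rukhovich
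(section 7 of \cite{AR}). They treat a wider class of inflations, of
complexes which need not be connected, by induction on the number of
vertices and on the number of extra copies. Adding one copy of a vertex
cones off the blowup of a link. An induction of this kind therefore has
to decompose that second blowup too, even though the link may be
disconnected or empty, and then suspend and collect the resulting terms.

Our proof finds all the summands at once, as subcomplexes. Let $X$ be a
blowup of a complex $K$. Regard $K$ as a subcomplex of $X$, and call a
nonempty face of $X$ new if none of its vertices is in $K$. If $\sigma$
is a new face lying over $F \in K$, then $\sigma$ and $F$ are opposite
facets of an octahedral sphere in $X$. The join of this sphere with
$\Lk F$ is a subcomplex $Y_\sigma$ of $X$, isomorphic to
$\Susp^{|F|}(\Lk F)$. We show:

\begin{quot}[\ref{thm: main}]
\label{res: main}
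Attach to $K$ a separate copy of each $Y_\sigma$, at one vertex of the
face below $\sigma$. The simplicial map from this complex to $X$ given by
the inclusions is a homotopy equivalence.
\end{quot}

Result~\ref{res: group} follows, since $\gamma(F)$ counts the new faces
over $F$. The proof of Result~\ref{res: main} comes down to computing one
intersection and noting that a sphere with an open facet removed is
contractible. It uses no fiber theorem, homotopy colimit or connectivity
estimate, and it never decomposes a link or the blowup of a link.

The order in which we add faces is not new. It is that of the ``bad
simplex'' argument, which A. Hatcher and K. Vogtmann (section 2.1 of
\cite{HV}) apply to complexes with labelled vertices in order to bound
their connectivity. What we add is the enlargement of each attached piece
$\sigma * \Lk F$ to $Y_\sigma$. This brings in no further faces, but it
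makes the overlap with the previous stage contractible, so that there is
no attaching map to analyze. A map like that of Result~\ref{res: main},
for a union of several cones on one complex, appears in the appendix of
K. Hutchinson's paper \cite{Hu}.

\section{Background}

Simplicial complexes are finite, except in remark~\ref{rem: infinite},
and contain the empty face. The link of a face $F$ of $K$ is
$$
\Lk F=\{\tau \in K \mid \tau \cap F=\emptyset,\ \tau \cup F \in K\}.
$$
The join $A*B$ of complexes on disjoint vertex sets has the faces
$\alpha \cup \beta$ with $\alpha \in A$ and $\beta \in B$. The join of
$k$ two-point complexes is the octahedral sphere of dimension $k-1$, and
$\Susp^k(L)$ is the join of this sphere with $L$. In particular
$\Susp^k(\{\emptyset\})=S^{k-1}$. We write $A \vee_p B$ for the space
obtained from disjoint copies of $A$ and $B$ by identifying their copies
of a common vertex $p$.

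We use the following elementary facts. The first two are propositions
0.17--0.19 of \cite{H}, in the cases we need.

\medskip
\noindent
(a) If $D$ is a contractible subcomplex of $A$, then $A \to A/D$ is a
homotopy equivalence.

\smallskip
\noindent
(b) The homotopy type of $A \vee B$ does not change when the attaching
point moves along a path in $A$. A homotopy equivalence $A \to A'$ which
preserves a base vertex is a based homotopy equivalence, and so induces a
homotopy equivalence $A \vee B \to A' \vee B$.

\smallskip
\noindent
(c) If $D$ is contractible then so is $D*L$, being homotopy equivalent to
the cone on $L$.

\medskip
Fact (a) has this standard consequence:

\begin{lem}
\label{lem: glue}
Let $A$ and $B$ be subcomplexes of a simplicial complex. If $D=A \cap B$
is contractible and $p$ is a vertex of $D$, then the map
$A \vee_p B \to A \cup B$ given by the inclusions is a homotopy
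equivalence.
\end{lem}
\begin{proof}
Collapse $D \vee_p D$ in the source and $D$ in the target. Both quotient
maps are homotopy equivalences by (a), and the induced map
$A/D \vee B/D \to (A \cup B)/D$ is a homeomorphism.
\end{proof}

\section{Blowup complexes}

\begin{defn}
Let $K$ be a simplicial complex, and let $\pi$ be a map from a finite set
$V$ onto the vertex set of $K$. The corresponding blowup of $K$ is the
complex $X$ whose faces are the subsets of $V$ which $\pi$ maps
injectively onto faces of $K$. We put $m_v=|\pi^{-1}(v)|$.
\end{defn}

Identify each vertex $v$ of $K$ with one chosen element of $\pi^{-1}(v)$,
so that $K$ becomes a subcomplex of $X$. Call the remaining vertices of
$X$ \emph{new}, and call a nonempty face \emph{new} if all its vertices
are new. Links are always taken in $K$.

For a new face $\sigma=\{x_1,\dots,x_k\}$, view each pair
$\{x_j,\pi x_j\}$ as a two-point complex and set
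$$
O_\sigma=\{x_1,\pi x_1\} * \dots * \{x_k,\pi x_k\},
\qquad
Y_\sigma=O_\sigma * \Lk(\pi\sigma).
$$
Thus $Y_\sigma$ is a copy of $\Susp^k(\Lk(\pi\sigma))$. It is a
subcomplex of $X$, because $\pi$ maps each of its faces injectively into
a face $\pi\sigma \cup \tau$ of $K$, with $\tau \in \Lk(\pi\sigma)$.
Choose a vertex $p_\sigma \in \pi\sigma$. It lies in both $K$ and
$Y_\sigma$.

\begin{thm}
\label{thm: main}
Let $W$ be obtained from $K$ by attaching a separate copy of $Y_\sigma$
at $p_\sigma$ for each new face $\sigma$. Then the map $W \to X$ given by
the inclusions is a homotopy equivalence.
\end{thm}
\begin{proof}
List the new faces as $\sigma_1,\dots,\sigma_r$ in order of nondecreasing
size. Let $X_i$ consist of those faces of $X$ whose set of new vertices
is one of $\emptyset,\sigma_1,\dots,\sigma_i$. By the choice of order,
$X_i$ is a subcomplex. Also $X_0=K$ and $X_r=X$.

Fix $i \geq 1$ and put $\sigma=\sigma_i$. By the definition of a blowup,
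the faces of $X_i$ outside $X_{i-1}$ are the sets $\sigma \cup \tau$ with
$\tau \in \Lk(\pi\sigma)$. These all belong to $Y_\sigma$. In any other
face of $Y_\sigma$ the new vertices form a proper subset of $\sigma$, so
that face belongs to $X_{i-1}$. Hence
$$
X_{i-1} \cup Y_\sigma=X_i,
\qquad
X_{i-1} \cap Y_\sigma=(O_\sigma-\{\sigma\}) * \Lk(\pi\sigma).
$$

The complex $O_\sigma-\{\sigma\}$ is a sphere with one open facet
removed. It is contractible, since it is a deformation retract of the
sphere punctured at the barycenter of $\sigma$. (For $|\sigma|=1$ it is a
single point.) So $X_{i-1} \cap Y_\sigma$ is contractible by (c), and
lemma~\ref{lem: glue} shows that
$$
X_{i-1} \vee_{p_\sigma} Y_\sigma \longrightarrow X_i
$$
is a homotopy equivalence. By (b) it remains one when
$Y_{\sigma_{i+1}},\dots,Y_{\sigma_r}$ are attached to both sides at their
chosen vertices. The composite of these $r$ equivalences is the map
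$W \to X$.
\end{proof}

We can now read off the formula for blowups.

\begin{cor}[Bj\"orner, Wachs, Welker]
\label{cor: blowup}
If $X$ is a blowup of a connected complex $K$, then
$$
X \simeq K \vee \bigvee_{\emptyset \neq F \in K}
[\Susp^{|F|}(\Lk F)]^{\gamma(F)},
\qquad \gamma(F)=\prod_{v \in F}(m_v-1).
$$
\end{cor}
\begin{proof}
A new face over $F$ is a choice of one of the $m_v-1$ new vertices over
each $v \in F$, so there are $\gamma(F)$ of them. As $K$ is connected,
(b) lets us move all the attaching points of $W$ to one vertex of $K$.
(The base points of the summands do not matter either, since each summand
is connected or is $S^0$.)
\end{proof}

\begin{ex}
Let $K$ be an edge $uv$, with one new vertex $u'$ over $u$ and one new
vertex $v'$ over $v$. Then $X$ is the square $u,v,u',v'$. The paths
$Y_{\{u'\}}$ and $Y_{\{v'\}}$ are each glued on along the edge $uv$. The
last piece $Y_{\{u',v'\}}$ is the whole square, and it is glued on along
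the three edges already present.
\end{ex}

\begin{rem}
\label{rem: infinite}
Theorem~\ref{thm: main} does not assume that $K$ is connected, and it
also holds when $V$ is infinite. Indeed, a finite set $U \subseteq V$
with $\pi U \subseteq U$ spans a blowup $X_U$ of the subcomplex of $K$
spanned by $\pi U$. Keeping the same vertices $p_\sigma$, we get a
subcomplex $W_U$ of $W$ and a homotopy equivalence $W_U \to X_U$. The
$W_U$ and the $X_U$ are directed families, and every compact subset of
$W$ or $X$ lies in one of them. Thus $W \to X$ is a weak homotopy
equivalence, and Whitehead's theorem applies.
\end{rem}

\section{Non-commuting complexes}

It remains to recognize non-commuting complexes as blowups. This step is
due to Pakianathan and Yal\c c\i n, and we carry it out in the generality
of \cite{PY}.

\begin{defn}
Let $S$ be a finite commuting structure, that is, a finite set with a
reflexive and symmetric relation $\sim$, read as ``commutes with''. The
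faces of the complex $NC(S)$ are the subsets of $S$ in which no two
distinct elements commute. Put $C(x)=\{y \in S \mid y \sim x\}$. The
centralizer class of $x$ is $[x]=\{y \in S \mid C(y)=C(x)\}$, and $m_x$
is its size. The core $\bar S$ is the set of centralizer classes, with
$[x] \sim [y]$ if and only if $x \sim y$.
\end{defn}

The relation on $\bar S$ is well defined: if $[x]=[x']$ and $[y]=[y']$,
then $x \sim y \Leftrightarrow x' \sim y \Leftrightarrow x' \sim y'$. The
complex $NC(\bar S)$ is called the core of $NC(S)$.

\begin{thm}[Pakianathan, Yal\c c\i n]
\label{thm: core}
If $NC(\bar S)$ is connected, then
$$
NC(S) \simeq NC(\bar S) \vee \bigvee_{\emptyset \neq F \in NC(\bar S)}
[\Susp^{|F|}(\Lk F)]^{\gamma(F)},
$$
where $\gamma(F)=\prod_{[x] \in F}(m_x-1)$.
\end{thm}
\begin{proof}
Two elements $x,y$ of the same class commute, since $y \in C(y)=C(x)$.
Hence a subset of $S$ is a face of $NC(S)$ exactly when $x \mapsto [x]$
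maps it injectively onto a face of $NC(\bar S)$. So $NC(S)$ is a blowup
of $NC(\bar S)$, and corollary~\ref{cor: blowup} applies.
\end{proof}

For a group $G$ take $S=G-Z(G)$ with the usual commuting relation, so
that $NC(S)=BNC(G)$. Here $C(x)=C_G(x)-Z(G)$, and so $[x]$ consists of
the elements of $G$ whose centralizer subgroup is $C_G(x)$.

\begin{cor}[Pakianathan, Yal\c c\i n]
\label{cor: group}
If $G$ is a finite nonabelian group and $K$ is the core of $BNC(G)$,
then, with $\gamma(F)$ as above,
$$
BNC(G) \simeq K \vee \bigvee_{\emptyset \neq F \in K}
[\Susp^{|F|}(\Lk F)]^{\gamma(F)}.
$$
\end{cor}
\begin{proof}
We only need to check that $K$, which is nonempty, is connected. Given
noncentral $g$ and $h$, choose $a \notin C_G(g)$ and $b \notin C_G(h)$.
If $a \in C_G(h)$ and $b \in C_G(g)$, then $ab$ lies in neither
centralizer. So in all cases some $w \in \{a,b,ab\}$ commutes with
neither $g$ nor $h$, and $[g],[w],[h]$ is an edge path in $K$.
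\end{proof}

This completes the proof of Result~\ref{res: group}. We end with two
remarks on other results of \cite{PY}.

\begin{rem}
Suppose the nonabelian group $G$ has odd order or nontrivial center, and
let $\{g_1,\dots,g_s\}$ be a maximal non-commuting set with $s>1$. It is
shown in \cite{PY} that $H_{s-1}(BNC(G)) \neq 0$.
Theorem~\ref{thm: main} names a nonzero class. Put $g_i'=g_i^{-1}$ in the
first case, and $g_i'=zg_i$ with $1 \neq z \in Z(G)$ in the second. Then
$g_i' \neq g_i$ and $[g_i']=[g_i]$. Choose $g_i$ to represent its class,
so that $\sigma=\{g_1',\dots,g_s'\}$ is a new face. By maximality
$\Lk(\pi\sigma)=\{\emptyset\}$, and so
$$
Y_\sigma=\{g_1,g_1'\} * \dots * \{g_s,g_s'\}.
$$
The fundamental class of this sphere therefore generates an infinite
cyclic direct summand of $H_{s-1}(BNC(G))$.
\end{rem}

\begin{rem}
The proof in \cite{PY} that $BNC(G)$ is simply connected cones off short
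loops by the product of two adjacent vertices. The same device shortens
any edge path $a,b,c,d$ relative to its endpoints, so that loops of
different lengths need not be treated separately. If $a$ and $c$ do not
commute, omit $b$. If $b$ and $d$ do not commute, omit $c$. Otherwise
$bc$ commutes with none of $a,b,c,d$, and three triangles deform the path
to $a,bc,d$. Thus every edge loop is homotopic to one with at most two
edges, and so contracts. Connectedness is given by the path $g,w,h$ found
above.
\end{rem}

\end{document}
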